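\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Tight lonely runners with speeds of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lonely runner conjecture for $n$ integer speeds is known when the speeds are at most slightly more than $2n$. We prove it for speeds up to $Cn$, with $C$ arbitrary and $n$ large, provided that few of the primes just below $2n$ divide a speed. We show that the tight sets among these are exactly the dilates of the examples of Goddyn and Wong. The same conclusions hold, with no condition on sizes or on primes, for sets sharing all but a small proportion of their members with a fixed dilate of $\{1,2,\dots,n\}$.
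\end{abstract}

\maketitle

\section{Introduction}

For a finite set $V$ of positive integers, called speeds, let
\[
\kappa(V)=\max_{t\in\mathbb R}\,\min_{v\in V}\|tv\|,
\]
where $\|x\|$ is the distance from $x$ to the nearest integer. The lonely runner conjecture of Wills \cite{W} and Cusick \cite{C} asserts that $\kappa(V)\ge1/(n+1)$ when $|V|=n$. If equality holds, $V$ is said to be \emph{tight}. The set $[n]=\{1,2,\dots,n\}$ is tight, and so is each dilate $d[n]$.

Goddyn and Wong \cite{GW} found more examples by accelerating some of the runners. Call $\{m_qq:q\in[n]\}$ a \emph{Goddyn--Wong set} if the $m_q$ are positive integers and, for each $q$,
\begin{equation}\label{eq:GW}
\text{no integer $r$ with $n+1-q\le r<m_q(n+1-q)$ is coprime to $q$.}
\end{equation}
For instance, $\{1,2,3,4,5,7,12\}$ has $m_6=2$. They proved that all such sets are tight. Describing all tight sets is a well-known open problem; see \cite[Section 4]{PeS}. Sets differing from $[n]$ in one place are studied in \cite{GW} and by Zhang \cite{Z}.

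For small speeds the conjecture is closely tied to coprime matchings. Tao \cite{T} proved it for speeds up to $1.2n$ and proposed $2n$ as the next goal. Using coprime matchings of intervals, Bohman and Peng \cite{BP} reached $2n-n^{o(1)}$, and Pomerance \cite{P} reached $2n-O((\log n)^2)$. McNew and Pomerance \cite{MP} mention this application in their work on coprime matchings of divisors, which was our starting point. Their conjectures on divisors have since been proved by Alekseyev and Beyer de Ryke \cite{AB}. Very recently the lonely runner conjecture was proved for large $n$ and speeds up to $(2+\epsilon)n$, for a small $\epsilon>0$. See \cite{S} and Peng \cite{Pe}; the latter also describes work of Wu and Peng and of Dumitru and Nacu, and an announcement by Ren covering all $n$ and speeds up to $2.00005(n+1)$.

Here we allow any constant in place of $2$, at the price of a condition on prime factors.

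\begin{theorem}\label{th:main}
For every $C\ge1$ and $0<\epsilon<1$ there is some $c>0$ such that the following holds for all large $n$. Let $V$ be a set of $n$ speeds, at most $cn$ of which exceed $Cn$. Suppose that at most $cn/\log n$ of the primes in $[(2-\epsilon)n,2n]$ divide a speed. Then $\kappa(V)\ge1/(n+1)$, with equality if and only if $V$ is a dilate of a Goddyn--Wong set.
\end{theorem}

Only a proportion $O(1/\log n)$ of the integers up to $Cn$ have a prime factor in this interval. In particular we obtain a converse to the theorem of Goddyn and Wong in which every runner may be accelerated.

\begin{corollary}\label{cor:smooth}
Fix $C$ and let $n$ be large. The lonely runner conjecture holds for all sets of $n$ speeds in $[1,Cn]$ having no prime factor above $n$, and the tight ones are dilates of Goddyn--Wong sets. This applies to every set of $n$ speeds $\{m_qq:q\in[n]\}$ with all $m_q\le C$.
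\end{corollary}

If some prime $p>2n+1$ divides no speed, then trivially $\kappa(V)\ge2/p$. So the content of Corollary \ref{cor:smooth} lies in the exact bound and in the list of tight sets. The last step of the proof needs no hypothesis on primes or on the size of the speeds.

\begin{theorem}\label{th:local}
For every positive integer $d$ there is some $c>0$ such that the following holds for all large $n$. If $V$ is a set of $n$ speeds with $|V\setminus d[n]|\le cn$, then $\kappa(V)\ge1/(n+1)$, with equality if and only if $V$ is $d$ times a Goddyn--Wong set.
\end{theorem}

After some preliminaries, we show that a tight set or counterexample in Theorem \ref{th:main} is close to some $d[n]$. The reason is that $V\cup-V$ must be almost exactly matched with the residue classes modulo many primes at once. We then prove Theorem \ref{th:local}. The division into a stability theorem and a local theorem is also the plan of \cite{S}. The pairing of residues $\pm r$ comes from \cite{BP}, the study of times near $a/q$ for a missing speed $q$ from \cite{GW}, and the use of the rarity of small values of $\varphi(q)/q$ from Pomerance and Selfridge \cite{PS}.

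We have not been able to remove the condition on primes from Theorem \ref{th:main}. In the final section we show that for speeds below $3n$ one suitable prime is enough, for every $n$, and we give an example illustrating the difficulty that remains.

\section{Preliminary results}

Throughout, $N=n+1$. We say that a speed $v$ \emph{covers} the time $t$ if $\|tv\|\le1/N$, and that $V$ is a \emph{cover} if every time is covered by some member of $V$. Thus $V$ is a cover exactly when $\kappa(V)\le1/N$. The ``if'' parts of Theorems \ref{th:main} and \ref{th:local} are the theorem of \cite{GW}, so our task is to identify the covers of size $n$.

\begin{lemma}\label{lem:prime}
If $V$ is a cover and the prime $p<2N$ divides no speed, then $V\cup-V$ meets every nonzero residue class modulo $p$.
\end{lemma}
\begin{proof}
Suppose $ar\equiv1\pmod p$. Since $2/p>1/N$, a speed $v$ covering $a/p$ has $av\equiv\pm1$, that is, $v\equiv\pm r\pmod p$.
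\end{proof}

An interval of length $L$ contains $L\varphi(q)/q+O(2^{\omega(q)})$ integers coprime to $q$. For $q\le N$ we have $2^{\omega(q)}\le N^{o(1)}$ and $q/\varphi(q)\ll\log N$. We use these facts without comment.

\begin{lemma}\label{lem:phi}
For $\rho,Y>0$, the number of $q<N$ with $\varphi(q)/q\le\rho$ is $O(\rho^2N)$, and the number with $(N-q)\varphi(q)/q\le Y$ is $O(Y+\log^2N)$.
\end{lemma}
\begin{proof}
Write $(q/\varphi(q))^2=\sum_{k\mid q}g(k)$, where $g$ is multiplicative and supported on squarefree numbers, with $g(p)=(1-1/p)^{-2}-1$. For $U\ge1$, summing over $q\ge1$,
\[
\sum_{N-U\le q<N}\Big(\frac q{\varphi(q)}\Big)^2\le\sum_{k\le N}g(k)\Big(\frac Uk+1\Big)\ll U+\log^2N.
\]
Taking $U=N$ gives the first assertion. For the second we may assume $Y\ge1$. A counted $q$ with $2^iY<N-q\le2^{i+1}Y$ has $q/\varphi(q)>2^i$, so there are $O(4^{-i}(2^iY+\log^2N))$ of these. Now sum over $i\ge0$.
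\end{proof}

We write $e(x)=e^{2\pi ix}$. The next result is standard.

\begin{lemma}\label{lem:vin}
For each $\eta>0$ there is a number $K$ with the following property. Fix $0<\delta<1$ and let $N$ be large. If the mean of $e(p\theta)$ over the primes in $((2-\delta)N,2N)$ exceeds $\eta$ in absolute value, then $\|q\theta\|\le K/(\delta N)$ for some positive integer $q\le K$.
\end{lemma}
\begin{proof}
By Vinogradov's estimate \cite[Chapter 25]{D}, we have $\theta=a/q+\beta$ with $(a,q)=1$ and with $q$ and $N|\beta|$ at most $(\log N)^{O(1)}$. By the Siegel--Walfisz theorem \cite[Chapter 26]{D}, the mean is then $\mu(q)/\varphi(q)$ times the mean of $e(\beta x)$ over the interval, plus $o(1)$. Hence $\varphi(q)\ll1/\eta$ and $\delta N|\beta|\ll1/\eta$.
\end{proof}

\section{Covers with speeds of linear size}

In this section we prove the following stability result.

\begin{proposition}\label{prop:stab}
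Fix an integer $C\ge1$ and $0<\epsilon<1$. Consider a sequence of covers $V$ with $|V|=n\to\infty$, in which $o(n)$ speeds exceed $Cn$ and $o(n/\log n)$ primes in $[(2-\epsilon)n,2n]$ divide a speed. Then there is a positive integer $d$ such that $|V\setminus d[n]|=o(n)$ along a subsequence.
\end{proposition}

Let $X=(V\cup-V)\cap[-CN,CN]$, so that $|X|=2N-o(N)$. Call a prime in $[(2-\epsilon)n,2n]$ \emph{good} if it divides no speed. By Lemma \ref{lem:prime}, $X$ meets all but $o(N)$ residue classes modulo each good prime.

\subsection{Periodicity}

\begin{lemma}\label{lem:period}
There is a positive integer $Q$, depending only on $C$, such that for each small fixed $\delta>0$ and all large $n$ in the sequence,
\[
|X\mathbin{\triangle}(X+Qk)|\ll_C\delta N\qquad\text{for all integers }|k|\le\delta^2N.
\]
\end{lemma}
\begin{proof}
Let $p=2N-b$ be a good prime with $b<\delta N$, and let $\nu(x)=\sum_j1_X(x+jp)$. Over a period, $\nu$ has sum at most $2N$, and $\nu\ge1$ with $o(N)$ exceptions. Also $\nu\le2C+1$. Hence the sum of $(\nu-1)^2$ over a period is $O(\delta N)$.

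Put $H=C+2$. For $|j|\le H$ let $g_j(x)=1_X(x+2jN)-1_{j=0}$ when $0\le x<2N$, and let $g_j(x)=0$ otherwise. Then $\sum_jg_j(x-jb)$ equals $\nu(x)-1$ for $H\delta N\le x<2N-H\delta N$. For other $x$ it is bounded, and it vanishes with $O(\delta N)$ exceptions. With $\hat g_j(\xi)=\sum_xg_j(x)e(x\xi)$, Parseval's identity gives
\[
\int_0^1\Big|\sum_j\hat g_j(\xi)e(jb\xi)\Big|^2d\xi\ll\delta N.
\]

Average this over the good primes with $b<\delta N$. Call $\xi$ \emph{minor} if, for each $1\le l\le2H$, the mean of $e(lp\xi)$ over these primes is at most $1/(4H)$ in absolute value. For minor $\xi$, expanding the square shows that the averaged integrand is at least $\frac12\sum_j|\hat g_j(\xi)|^2$. So the integral of each $|\hat g_j|^2$ over the minor $\xi$ is $O(\delta N)$.

Almost all primes in the range are good. Thus Lemma \ref{lem:vin} provides $Q$, depending only on $C$, with $\|Q\xi\|\ll1/(\delta N)$ for all other $\xi$. For these $\xi$ we have $|e(Qk\xi)-1|\ll\delta$. Using Parseval's identity again, $\sum_x|g_j(x+Qk)-g_j(x)|^2\ll\delta N$ for each $j$, and the lemma follows.
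\end{proof}

For $0\le y<Q$ consider the function $x\mapsto1_X(Q\lfloor Nx/Q\rfloor+y)$ on the real line. By Lemma \ref{lem:period} and the Kolmogorov--Riesz compactness theorem, we may pass to a subsequence along which each of these functions converges in $L^1$. The limit is the indicator function of a measurable set $X_y\subseteq[-C,C]$. We read the subscript modulo $Q$ and ignore null sets. Then
\begin{equation}\label{eq:mean}
X_{-y}=-X_y,\qquad\frac1Q\sum_{y\bmod Q}\operatorname{meas}X_y=2.
\end{equation}
In the rest of this section, a \emph{unit} is an integer coprime to $Q$.

\subsection{Each residue class is an interval}

\begin{lemma}\label{lem:tile}
There is a function $h:\Z\to[0,C]$, with period $Q$ and mean $1$, such that $X_y=(-h(y),h(y))$. If $u$ is a unit, $k\ge1$, and both $h(y)$ and $h(y+ku)$ are positive, then
\begin{equation}\label{eq:tile}
h(y)+2\sum_{0<i<k}h(y+iu)+h(y+ku)=2k.
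\end{equation}
\end{lemma}
\begin{proof}
Fix a unit $u$. For $2-\epsilon<s<2$ we can choose good primes $p\equiv u\pmod Q$ with $p/N\to s$. As $X$ meets almost every class modulo $p$, we obtain
\[
\sum_j1_{X_{y+ju}}(x+js)\ge1
\]
for every $y$ and almost every real $x$. By continuity of translation in $L^1$, this holds for $s=2$ as well. When $s=2$ the left side has mean $1$, by \eqref{eq:mean}, as $y$ runs modulo $Q$ and $x$ runs over any interval of length $2$. So for almost every $x$ there is exactly one $j=j_y(x)$ with $x+2j\in X_{y+ju}$.

Let $\psi\ge0$ be smooth with compact support. The function
\[
\Phi(s)=\sum_j\int_{X_{y+ju}}\psi(x-js)\,dx
\]
is smooth near $s=2$, and $\Phi(s)\ge\int\psi=\Phi(2)$ for $2-\epsilon<s<2$. Therefore
\[
-\int j_y(x)\psi'(x)\,dx=\Phi'(2)\le0.
\]
This says that $j_y$ is non-increasing. In particular its level set $X_y=\{j_y=0\}$ is empty or an interval $(a_y,b_y)$.

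Suppose $X_y$ is nonempty, and take the least $k\ge1$ for which $X_{y'}$ is nonempty, where $y'=y+ku$. The level set $\{j_y=k\}=X_{y'}-2k$ lies immediately to the left of $X_y$, so $b_{y'}-2k=a_y$. Starting from $y'$ with the unit $-u$ gives $b_y-2k=a_{y'}$. Hence the two intervals have the same midpoint, and their half-lengths have sum $2k$. Taking $u=1$, all the nonempty $X_y$ have a common midpoint, which is $0$ by \eqref{eq:mean}. Adding the relations between consecutive nonempty intervals gives \eqref{eq:tile}.
\end{proof}

Thus $X$ differs from $\{x\in\Z:|x|<h(x)N\}$ in $o(N)$ elements. From now on we may replace $Q$ by any multiple. The function $h=d\cdot1_{d\Z}$, which corresponds to $d[n]$, is not the only solution of \eqref{eq:tile}. To exclude the others we use composite denominators.

\subsection{Composite denominators}

\begin{lemma}\label{lem:fractions}
Fix an integer $k\ge1$ and $\delta>0$. Consider the pairs $(s,r)$ where $\delta N\le s\le(k-\delta)N$ and $r$ is a reduced residue modulo $s$. For all but $o(N^2)$ of them there are $x\in X$ and $0\le i<k$ with $x\equiv ir\pmod s$.
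\end{lemma}
\begin{proof}
Let $(s,r)$ be an exception and let $ar\equiv1\pmod s$. Every speed $v\le CN$ has $\|av/s\|\ge k/s\ge(1+\delta/k)/N$. So for a small fixed $\eta>0$, no such speed covers a time within $\eta/N^2$ of $a/s$. For $\eta$ small these intervals are disjoint modulo $1$. They must be covered by the $o(N)$ remaining speeds, each of which covers a set of measure $2/N$.
\end{proof}

\begin{lemma}\label{lem:multiple}
For every integer $y$ there is some $j\ge1$ with $h(jy)\ge j$. In particular, $h(0)\ge1$.
\end{lemma}
\begin{proof}
If not, then as $h$ is bounded there is some $0<\delta<1/4$ with $h(jy)<(1-2\delta)j$ for all $j\ge1$. Consider the integers $s\equiv y\pmod Q$ in $[(1-2\delta)N,(1-\delta)N]$. Their nonzero multiples $x$ satisfy $|x|>h(x)N$, so $X$ contains $o(N)$ of these multiples. Each is divisible by $O(1)$ of the $s$. Thus $\gg N$ values of $s$ have no multiple in $X$. By Lemma \ref{lem:phi} they give $\gg N^2$ pairs $(s,r)$, contrary to Lemma \ref{lem:fractions} with $k=1$.
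\end{proof}

\begin{lemma}\label{lem:zero}
If $u$ is a unit, $j\ge1$ and $h(ju)\ge j$, then $h(0)=h(ju)=j$.
\end{lemma}
\begin{proof}
By \eqref{eq:tile},
\[
h(0)+2\sum_{0<i<j}h(iu)+h(ju)=2j.
\]
So it suffices to rule out $h(0)<j$. Assume this inequality. Since $h(0)\ge1$, we have
\begin{equation}\label{eq:small}
2\sum_{0<i<j}h(iu)\le j-1.
\end{equation}
We may suppose that $Q=z!$ with $z\ge2j$, after changing $u$ within its old residue class so that it is still a unit. Choose a small $\delta>0$ with $j-2\delta>\max(h(0),j-\frac14)$. Let $\mathcal S$ be the set of multiples of $Q^2$ in $[(j-2\delta)N,(j-\delta)N]$. We count the pairs $(s,r)$ with $s\in\mathcal S$ and $r\equiv u\pmod Q$ a reduced residue modulo $s$. Their number is
\[
\sum_{s\in\mathcal S}\frac sQ\prod_{p\mid s,\ p>z}\Big(1-\frac1p\Big)
\ge\Big(j-\frac14\Big)\Big(1-\frac1z-o(1)\Big)\frac{N|\mathcal S|}Q
\ge\Big(j-\frac34\Big)\frac{N|\mathcal S|}Q,
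\]
since $\sum_{p\mid s,\,p>z}1/p$ has mean at most $\sum_{p>z}p^{-2}+o(1)$.

By Lemma \ref{lem:fractions}, all but $o(N^2)$ of these pairs have some $x\in X$ with $x\equiv ir\pmod s$ and $0\le i<j$. If $i=0$, then $Q\mid x$ and $|x|>h(0)N$, so this occurs for only $o(N)$ values of $s$. If $0<i<j$, then $x\equiv iu\pmod{iQ}$. There are $2h(iu)N/(iQ)+o(N)$ such $x\in X$, and for a given $s$ each accounts for at most $i$ values of $r$. By \eqref{eq:small} there are at most $(j-1+o(1))N|\mathcal S|/Q$ pairs, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
By Lemmas \ref{lem:multiple} and \ref{lem:zero}, $d=h(0)$ is a positive integer and $h(du)=d$ for every unit $u$. It remains to show that $h=d\cdot1_{d\Z}$. We may assume that $36d\mid Q$.

Suppose $h(y)>0$. Write $y=gy'$ and $d=gd'$, where $g=(y,d)$. By the Chinese remainder theorem there is a unit $u$ such that $y'-d'u$ is a unit if $y'd'$ is even, and twice a unit if $y'd'$ is odd. Applying \eqref{eq:tile} to $du$ and $y$, we find that $d+h(y)\le2g$ in the first case and $d+h(y)\le4g$ in the second. So one of the following holds:
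\begin{enumerate}
\item[(i)] $y$ is an even multiple of $d$, and $h(y)\le d$;
\item[(ii)] $y$ is an odd multiple of $d$, and $h(y)\le3d$;
\item[(iii)] $3\mid d$, $y=y'd/3$ with $(y',6)=1$, and $h(y)\le d/3$.
\end{enumerate}

We claim that $h(dw)=d$ for every even $w$. Choose an odd $u$ with $u\not\equiv0,w\pmod3$, with $u\not\equiv2w\pmod9$, and with $u\not\equiv0,w,\pm2w$ modulo each prime $p\ge5$ dividing $Q$. Put $u'=w-u$. Then $u$, $u'$ and $3u+2u'=u+2w$ are units, while $u+2u'=2w-u$ is a unit or $3$ times a unit.

Take the least $k\ge1$ for which $y=du+ku'$ has $h(y)>0$. By \eqref{eq:tile}, $h(y)=2k-d$. In case (iii), $k$ is a multiple of $d/3$ in $(d/2,2d/3]$, so $y=(3u+2u')d/3$. Applying \eqref{eq:tile} to $0$ and $y$ gives $d<2d/3$, which is absurd. In case (ii), $k$ is an even multiple of $d$ and $k\le2d$. So $y=d(u+2u')$ and $h(y)=3d$, contradicting Lemma \ref{lem:zero} with $j=d$ or $j=3d$. Hence we are in case (i), where $k=d$, $y=dw$ and $h(y)=d$. This proves the claim.

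An integer of type (iii) is at distance $d/3$ from an even multiple of $d$, so \eqref{eq:tile} now excludes this type. An integer of type (ii) is at distance $d$ from one, so \eqref{eq:tile} gives $h(y)\le d$. Thus $h\le d\cdot1_{d\Z}$, and both sides have mean $1$.
\end{proof}

\section{Covers close to a dilate of $[n]$}

We now prove Theorem \ref{th:local}. Let $V$ be a cover of size $n$, and put
\[
R=\{q\in[n]:dq\notin V\},\qquad A=V\setminus d[n],
\]
so that $|A|=|R|\le cn$. For $q\in R$ let $u=N-q$, and let $m\ge2$ be the least integer with $dmq\in V$, taking $m=\infty$ if there is none. We write $u',m'$ for the corresponding quantities attached to $q'$. Implied constants in this section depend only on $d$.

\subsection{The times left open by a missing speed}

Fix $q\in R$. For $r\in[u,n]$ coprime to $q$, choose $a_r$ coprime to $dq$ with $a_rr\equiv-1\pmod q$, and let
\[
t(r,\alpha)=\frac{a_r+\alpha/N}{dq}.
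\]
If a speed $v$ covers this time, there is an integer $J$ with
\begin{equation}\label{eq:J}
|\alpha v-JN|\le dq,\qquad J\equiv-a_rv\pmod{dq}.
\end{equation}
When $v=dw$ we have $J=dj$, where
\begin{equation}\label{eq:j}
|\alpha w-jN|\le q,\qquad w\equiv jr\pmod q.
\end{equation}

\begin{lemma}\label{lem:gap}
{\rm(a)} If $1/m<\alpha<u/r$, then any speed covering $t(r,\alpha)$ lies in $A$ and has $J\ne0$.

{\rm(b)} Let $\cR\subseteq[u,n]$ consist of integers coprime to $q$. Let $\alpha_0>0$ satisfy $\alpha_0\ge1/m$ and $\alpha_0r\le3u/4$ for all $r\in\cR$. Then any subset of $V$ covering all the times $t(r,\alpha)$ with $r\in\cR$ and $\alpha_0<\alpha<4\alpha_0/3$ has size $\gg|\cR|N/q$.
\end{lemma}
\begin{proof}
If $J=0$, then $v=dlq$ with $\alpha l\le1$, contrary to $l\ge m$. Suppose $v=dw$ with $w\le n$. As $0<\alpha w<N$ and $q<N$, \eqref{eq:j} forces $j=1$. Then $w\equiv r\pmod q$ and $w<r+q$, so $w\le r$. This gives $\alpha w<u=N-q$, contradicting \eqref{eq:j}. We have proved (a).

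For (b), fix $v\in V$ and let $g=(v,dq)$. In \eqref{eq:J}, $J$ is a nonzero multiple of $g$ with $|J|\le Z:=(2\alpha_0v+dq)/N$. So there are at most $2Z/g$ choices for $J$. The $a_r$ are distinct modulo $q$, so each $J$ allows at most $g$ values of $r$. It also confines $\alpha$ to an interval of length $2dq/v$. Therefore the proportion of the $\alpha$ covered by $v$, summed over $r\in\cR$, is at most
\[
2Z\min\Big(1,\frac{6dq}{\alpha_0v}\Big)\le\frac{26dq}N.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:accel}
If $c$ is small and $n$ is large, then $A=\{dmq:q\in R\}$, and $mu\le N^{1/5}$ for every $q\in R$.
\end{proposition}
\begin{proof}
Call $q\in R$ \emph{heavy} if $mu\ge N/5$, and \emph{light} otherwise. Let $q$ be heavy. If $u\le N/40$, apply Lemma \ref{lem:gap}(b) with $\alpha_0=5u/N$ and the $r\in[N/20,N/10]$ coprime to $q$. If $u>N/40$, use $\alpha_0=1/2$ and the $r\in[u,\min(3u/2,n)]$ coprime to $q$. In both cases $|\cR|\gg\varphi(q)$, so
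\begin{equation}\label{eq:heavy}
N\varphi(q)/q\ll|R|\qquad(q\text{ heavy}).
\end{equation}
By Lemma \ref{lem:phi}, the number of heavy $q$ is $\ll|R|^2/N\le c|R|$.

For light $q$ the number $mq=mN-mu$ lies in $(mN-N/5,mN)$. It therefore determines $m$ and $q$. So the speeds $dmq$ with $q$ light are distinct members of $A$, and the number of other members of $A$ equals the number of heavy $q$. Lemma \ref{lem:gap}(b), with $\alpha_0=1/m$ and $r\in[mu/2,3mu/4]$, gives
\begin{equation}\label{eq:light}
mu\varphi(q)/q\ll|R|+N^{1/10}\qquad(q\text{ light}).
\end{equation}

Suppose that $|R|>N^{1/10}$. Let $K$ be a large integer, and assume $c$ is small in terms of $K$. Let $B$ be what is left of $A$ after removing the speeds $dm'q'$ with $q'$ light and $m'\le K$. By \eqref{eq:light}, Lemma \ref{lem:phi} and our count of heavy numbers,
\[
|B|\ll|R|/K+\log^2N+c|R|\ll|R|/K.
\]

By Lemma \ref{lem:phi}, at least half of the $q\in R$ have $u\varphi(q)/q\gg|R|$. A light $q$ with $u>N/(10K)$ has $\varphi(q)/q\ll K|R|/N$ by \eqref{eq:light}, so there are $O(K^2c|R|)$ of these. Thus we can fix a light $q$ with
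\[
u\varphi(q)/q\gg|R|,\qquad u\le N/(10K).
\]
Let $\cR$ be the set of $r\in[u,3u/2]$ coprime to $q\cdot K!$. By Mertens' theorem, $|\cR|\gg|R|/\log K$.

Let $r\in\cR$ and $1/2<\alpha<2/3$. Suppose that $t(r,\alpha)$ is covered by $dm'q'$, with $q'$ light and $m'\le K$. In \eqref{eq:j} we have $1\le j\le K$ and
\[
jr\equiv m'q'\equiv m'(u-u')\pmod q.
\]
The two outer terms differ by at most $\frac52Ku+m'u'<N/2<q$, so they are equal. Since $r$ is coprime to $m'$, it divides $u-u'$. But $0<u-u'<r$, so this is impossible. Hence $B$ covers all of these times, and Lemma \ref{lem:gap}(b) gives $|B|\gg|R|/\log K$. For large $K$ this is a contradiction.

So $|R|\le N^{1/10}$. Now \eqref{eq:heavy} shows that no $q$ is heavy, and \eqref{eq:light} gives $mu\le N^{1/5}$.
\end{proof}

\subsection{Accelerated runners cannot help one another}

By Proposition \ref{prop:accel} we may divide by $d$. Then $V$ is obtained from $[n]$ by replacing each $q\in R$ with $mq$. No speed is a multiple of $N$, so the time $1/N$ shows that $\kappa(V)=1/N$. It remains to prove \eqref{eq:GW}.

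Call $r$ a \emph{defect} of $q\in R$ if $u\le r<mu$ and $(r,q)=1$. We must show that there are no defects. Call $q'\in R$ a \emph{helper} for the defect $r$ if
\begin{equation}\label{eq:help}
u'<u,\qquad r\mid m'(u-u'),\qquad m'u'\le r.
\end{equation}

\begin{lemma}\label{lem:helper}
Every defect has a helper.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gap}(a), there are $q'\in R$ and $1\le j\le m'+1$ such that \eqref{eq:j} holds with $w=m'q'$ for values of $\alpha$ arbitrarily close to $u/r$. As before, $jr\equiv m'(u-u')\pmod q$. Both sides are $O(N^{2/5})$, so they are equal. This gives the first two conditions. Letting $\alpha\to u/r$ in $\alpha m'q'\le jN+q$, we get
\[
qr\ge m'u(N-u')-m'(u-u')N=m'u'q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nodefect}
There are no defects.
\end{lemma}
\begin{proof}
Suppose otherwise, and take $q$ with a defect and with $u$ least. Let $r$ be any defect of $q$, and let $q'$ be any helper for it. Then $q'$ has no defect. So $u'\ge2$, and $q'$ is divisible by every prime in $[u',m'u')$. It is also divisible by every prime up to $m'$, since this interval contains a power of such a prime.

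Write $r=r_1r_2$, where all primes of $r_1$ divide $q'$ and $r_2$ is coprime to $q'$. Then $r_1$ is coprime to $q'-q=u-u'$, and $r_2$ is coprime to $m'$. By \eqref{eq:help}, $r_1\mid m'$ and $r_2\mid u-u'$. As $r>u-u'$, we have $r_1>1$. Also $r_2\ge r/m'\ge u'$, and $r_2$ is not a defect of $q'$. In summary,
\begin{equation}\label{eq:split}
1<r_1\mid m',\qquad r_2\mid u-u',\qquad r_2\ge m'u'.
\end{equation}

Now choose the defect $r$ of $q$ and its helper $q'$ so that $Y=m'u'$ is least. Note that $Y\le r_2<u$. Write $u-u'=kr_2$, so that $1\le k<r_1\le m'$. A prime factor of $q'$ divides $q$ exactly when it divides $k$. Let $p$ be the least prime not dividing $k$. Then $p\le k+1\le m'$, so $p$ is also the least prime not dividing $q$.

We claim that consecutive members of
\[
S=\{p^aw:a\in\Z,\ 1\le w<Y,\ (w,q)=1\}
\]
have ratio at most $2$. This is clear for $p=2$, so let $p\ge3$. Let $P$ be the product of the primes below $p$. Then $P\mid k$ and $Y\ge2(k+1)$. We have $2P>p$, and $2P>p^2$ if $p\ge7$.

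First suppose that $Y\le5p$. Then $k+1\le5p/2$, so either $p=3$ and $k\in\{2,4\}$, or $p=5$ and $k=6$. In the first case $u'\le5<Y$, so $S$ contains $3,5,9$. In the second, $u'\le3$ and $Y\ge14$, so $S$ contains $5,7,13,25$. As $S=pS$, the claim holds.

Next suppose that $Y>5p$. Let $\ell$ be a prime in $[Y/p,Y)$. Then $\ell\mid q'$, since $Y/p\ge u'$. Also $\ell>\max(5,2k/p)\ge p$. If $\ell$ divided $k$, we would have $k\ge P\ell>2Pk/p>k$. So $\ell\nmid q$, and $\ell\in S$.

Let $\ell_0$ and $\ell_1$ be the least and greatest of these primes. By Bertrand's postulate, we need only check that $p\ell_0/\ell_1\le2$. Nagura \cite{N} proved that $(x,6x/5)$ contains a prime for $x\ge25$. Hence the ratio of consecutive primes is at most $11/7$ from $7$ on, at most $17/13$ from $13$ on, and at most $29/23$ from $19$ on. It follows that
\[
\frac{p\ell_0}{\ell_1}=\frac{\ell_0}{Y/p}\cdot\frac Y{\ell_1}
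\]
is at most $\frac75\cdot\frac{17}{13}<2$ if $Y/p\le7$, and at most $\frac{11}7\cdot\frac{29}{23}<2$ otherwise. The claim is proved.

Thus $S$ has a member $r^*=p^aw$ in $[u,2u)$, and $a\ge1$ because $w<Y<u$. So $r^*$ is a defect of $q$. Let $q''$ be a helper for it, and factor $r^*=r_1^*r_2^*$ as in \eqref{eq:split}. Every prime factor of $r_1^*$ is at least $p$, so $p\le m''$ and $p\mid q''$. Therefore $r_2^*\mid w$, and
\[
m''u''\le r_2^*\le w<Y.
\]
This contradicts the choice of $Y$.
\end{proof}

This completes the proof of Theorem \ref{th:local}.

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $C$ is an integer. If the theorem fails for every $c>0$, there is a sequence of covers as in Proposition \ref{prop:stab}, none of them a dilate of a Goddyn--Wong set. Along a subsequence $|V\setminus d[n]|=o(n)$ for a fixed $d$, contrary to Theorem \ref{th:local}.
\end{proof}

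\section{The condition on primes}

For $C=2$ the condition can be dropped. The stability theorem of \cite{S} states that if all but $o(n)$ of $n$ speeds are at most $2n+2$, and the measure of the uncovered times in $[0,1]$ tends to $0$, then $o(n)$ replacements turn the set into $[n]$ or $2[n]$. With Theorem \ref{th:local} this gives the following.

\begin{corollary}
There is some $c>0$ such that, for large $n$, the conclusion of Theorem \ref{th:main} holds for every set of $n$ speeds of which at most $cn$ exceed $2n$.
\end{corollary}

For speeds below $3n$, the inequality needs only one prime.

\begin{theorem}\label{th:one}
Let $n\ge1$ and $M\ge2N$, and let $V$ be a set of $n$ speeds in $[1,M]$. If some prime $p$ with $N+M/3<p\le2N$ is not a speed, then $\kappa(V)\ge1/N$.
\end{theorem}
\begin{proof}
Suppose $\kappa(V)<1/N$. The time $1/x$ shows that each $x\le N$ has a multiple in $V$. As in Lemma \ref{lem:prime}, if $s\le2N$ has no multiple in $V$, then $V$ meets $\pm r\bmod s$ for each $r$ coprime to $s$. Since $2p>M$, each of the $(p-1)/2$ pairs of nonzero classes $\pm r\bmod p$ contains a speed.

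Let $q$ be an odd number with $1\le q\le2N-p$, and put $x=(p-q)/2$ and $x'=(p+q)/2$. Then $q<N-M/3\le N/3$ and $2N/3\le M/3<x<x'\le N$. We show that one of the pairs $\pm q$, $\pm2q$, $\pm x$ contains two speeds. These pairs are all distinct as $q$ varies, so we get the contradiction
\[
|V|\ge\frac{p-1}2+\frac{2N-p+1}2=N.
\]

Suppose $q\in V$. If both $x$ and $x'$ are speeds, we use the pair $\pm x$. If not, then as $3x>M$, one of $2x=p-q$ and $2x'=p+q$ is a speed, and we use the pair $\pm q$.

Suppose $q\notin V$. At the time $1/q+1/(3qN)$ we find a speed $v$ and an integer $j\equiv-v\pmod q$ with $|v/3-jN|<q$. As $3(N-q)>M$, we have $j=0$, and so $v=2q$. If both $p-q$ and $p+q$ are speeds, we use the pair $\pm q$. Otherwise some $s\in\{p-q,p+q\}$ is not a speed. Since $2s>2p-3q\ge5p-6N>M$, it has no multiple in $V$. So $V$ meets $\pm q\bmod s$. The only candidates up to $M$ are $q$, $p$ and $2s-p=p\pm2q$, and the first two are not speeds. Thus the pair $\pm2q$ contains two speeds.
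\end{proof}

Sets that do contain these primes can be quite economical while looking nothing like $d[n]$.

\begin{proposition}\label{prop:ex}
For a positive integer $L$, let $V_L$ consist of the integers up to $2L$ coprime to $6$, together with the integers in the intervals $(L/(2\cdot4^k),L/4^k]$ for $k\ge0$. Then $\kappa(V_L)<1/L$ and $|V_L|=\frac{10}9L+O(\log 2L)$.
\end{proposition}
\begin{proof}
The count is $\frac23L+\frac23\cdot\frac23L+O(\log2L)$. Given $t$, Dirichlet's theorem provides a reduced fraction $a/q$ with $q\le L$ and $\alpha=L|qt-a|<1$. Replacing $t$ by $-t$ if necessary, assume $t\ge a/q$. One of $q$ and $2q$ is in $V_L$, which settles the case $\alpha<1/2$.

If $\alpha\ge1/2$, let $v$ be the least integer above $(L-q)/\alpha$ with $av\equiv-1\pmod q$. Both $w=v$ and $w=v+q$ satisfy $w\le2L$ and $|\alpha w-L|<q$, and so $\|tw\|<1/L$. The numbers $q$, $v$, $v+q$ are pairwise coprime, so one of them is coprime to $6$.
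\end{proof}

The set $V_7=\{1,4,5,6,7,11,13\}$ is a sporadic tight set listed in \cite{GW}. Proposition \ref{prop:ex} shows that an argument dispensing with the condition on primes can afford to lose at most a factor $10/9$ on sets of this kind. We nevertheless expect that the condition is unnecessary.

\begin{conjecture}
For each $C$ and all large $n$, every set of $n$ speeds in $[1,Cn]$ with $\kappa(V)\le1/(n+1)$ is a dilate of a Goddyn--Wong set.
\end{conjecture}

\end{document}
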